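# The Brownian dimension of an Itô process: exact error exponents and optimal detection rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacod, Lejay and Talay estimated the maximal rank of the volatility of an Itô process from $n$ observations, with error probability $O(n^{-\theta})$ for $\theta<1$. We reduce this to $\exp(-cn\log n)$ under weaker regularity assumptions. The speed $n\log n$ is optimal, and on Hölder classes we find the exact constant. We also determine the smallest detectable Brownian component, allowing drift and leverage. Its size is $n^{-3/2}$ for smooth diffusion-type volatility and $n^{-\min(2\beta,\,1+\beta,\,5/2)}$ for volatility of smoothness $\beta$. The best previous rates were $n^{-1}$ in the first case and $n^{-2\beta}$, with $\beta\le1$, in the second.

## 1. Setting and previous results

We observe $X_{i/n}$, $0\le i\le n$, where
$$X_t=X_0+\int_0^ta_s\,ds+\int_0^t\sigma_s\,dW_s\in\mathbb R^d .$$
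Here $W$ is a $q$-dimensional $(\mathcal F_t)$-Brownian motion, $a$ is progressive with integrable paths, and $\sigma$ is adapted and càdlàg. Adding unused components to $W$, we assume $q\ge d+2$. Put $c=\sigma\sigma^\top$. The *Brownian dimension* is the random integer
$$R=\sup_{t<1}\operatorname{rank}\sigma_t .$$

Write $s_j(\cdot)$ and $\lambda_j(\cdot)$ for singular values and eigenvalues in decreasing order, and $|\cdot|$ for the Euclidean (Frobenius) norm. Let $\det(j;c)$ be the sum of the principal $j\times j$ minors of $c$. Following [JLT], the strength of the $j$th Brownian component is measured by
$$L_j=\int_0^1\lambda_j(c_t)\,dt\qquad\text{or}\qquad \bar L_j=\int_0^1\det(j;c_t)\,dt .$$
We set $L_0=\bar L_0=\infty$. For bounded $\sigma$ we have $\bar L_j\le CL_j$. The two are comparable if, in addition, $\lambda_{j-1}(c_t)$ is bounded below (a *spectral gap*).

The best previous results that I know of are the following.

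* **Jacod, Lejay and Talay** [JLT] assume that $\sigma$ is Hölder of order $>1/2$ (their (H1)) or an Itô semimartingale (their (H2)). They estimate $\bar L_j$ at rate $n^{-1/2}$ and threshold at a level $\rho_n\gg n^{-1/2}$. Their Theorems 9 and 10 give consistency and, after localisation, the error bound $C/(n\rho_n^2)$ on the event that $\bar L_1,\dots,\bar L_R\ge\varepsilon$.
* **Jacod and Podolskij** [JP] construct tests of exact asymptotic level when $a$, $\sigma$ and the volatility of $\sigma$ are continuous Itô semimartingales. They prove consistency against fixed alternatives.
* **Reiß and Winkelmann** [RW] treat $a=0$ and $c$ deterministic or independent of $W$, with regularity $\beta<1$. They obtain the minimax detection rate $n^{-2\beta}$ with a spectral gap and $n^{-\beta}$ without one. For semimartingale volatility this is at best $n^{-1}$. Their alternatives are defined by a weak form of $L_j$.
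* **Steck** [S] adds an adapted drift, with deterministic $c$ of regularity $\beta\le1$, and obtains slower detection rates.

Noisy observations, studied for instance in [FP], are not considered here.

## 2. Results

### Model classes

Let $\|\xi\|_{p|s}=\mathbb E[|\xi|^p\mid\mathcal F_s]^{1/p}$ and fix a radius $M>0$. In every class we require $|\sigma|\le M$. The processes $\sigma',a'$ below are adapted, of the appropriate tensor shape, and bounded by $M$. The inequalities must hold almost surely for all $s<t$.

**Classes $\mathcal A_\beta$ and $\mathcal A^*_\beta$, $0<\beta\le1$.** The bound
$$\|\sigma_t-\sigma_s\|_{p|s}+(t-s)^{1/2}\|a_t-a_s\|_{p|s}\le M\sqrt p\,(t-s)^\beta \tag{1}$$
holds for $p=2$ in $\mathcal A_\beta$, and for all $p\ge2$ in $\mathcal A_\beta^*$.

**Class $\mathcal B$.**
$$\|\sigma_t-\sigma_s-\sigma_s'(W_t-W_s)\|_{4d|s}+(t-s)^{1/2}\|a_t-a_s\|_{4d|s}\le M(t-s).$$

**Class $\mathcal C_\beta$, $1<\beta\le2$.**
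$$\|\sigma_t-\sigma_s-(t-s)\sigma_s'\|_{4d|s}+(t-s)^{1/2}\|a_t-a_s-a'_s(W_t-W_s)\|_{4d|s}\le M(t-s)^\beta .$$

No independence between $(a,\sigma)$ and $W$ is assumed. A process is *locally* in a class if, on events increasing to $\Omega$, it coincides with members of that class with increasing radii. The usual stopping and smooth truncation of coefficients give these examples.

* (H1) is locally in $\mathcal A^*_{1/2}$. (H2) is locally in $\mathcal A_{1/2}$, and in $\mathcal A^*_{1/2}$ if $\sigma$ has no jumps.
* Rough volatility with $\beta$-Hölder paths, $\beta\le 1/2$, and locally bounded drift is locally in $\mathcal A_\beta^*$.
* The model of [JP], and so every diffusion with smooth coefficients, is locally in $\mathcal B$.
* Deterministic $\sigma\in C^\beta$ with $a=0$ is in $\mathcal C_\beta$ for large $M$.

### The error probability

Given an integer $m$ with $d<m\le n$, put $h=m/n$, $N=\lfloor1/h\rfloor$, $t_k=kh$ and $I_k=[t_k,t_{k+1})$. Sums over $k$ run over $0\le k<N$. Let $Y_k$ be the $d\times m$ matrix of the normalised increments $\sqrt n(X_{i/n}-X_{(i-1)/n})$ in block $k$. Let $\Pi$ be an $m\times(m-1)$ matrix whose columns are orthonormal and orthogonal to $(1,\dots,1)^\top$. Put $Z_k=Y_k\Pi$ and, with $\max\emptyset=0$,
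$$\widehat R(m,u,\eta)=\max\big\{j:\ \#\{k:s_j(Z_k)>u\}>\eta N\big\}.$$
Block eigenvalues were used in [RW], and centred ones in [S]. Here we take a quantile of them instead of their mean.

**Theorem 1.** Let $\eta_n\to0$ with $\eta_n\log n\to\infty$, and let $\widehat R_n=\widehat R(2d,n^{-\eta_n},\eta_n)$. For all $\beta,M,\varepsilon$ there is $c>0$ such that, for large $n$,
$$\sup_{\mathcal A_\beta}\mathbb P(\widehat R_n\ne R,\ L_R\ge\varepsilon)\le\exp(-c\,\eta_n\,n\log n).$$
The bound also holds when $\eta_n$ is a sufficiently small constant, depending on $d,\beta,M,\varepsilon$, and is then of the form $\exp(-c'n\log n)$.

Both statements remain true if we observe $X+J$, where $J$ is adapted and $\mathbb E[|J_t-J_s|^\alpha\wedge1\mid\mathcal F_s]\le M(t-s)$ for some $\alpha\in(0,2)$. The constants then depend on $\alpha$ too.

The first estimator uses no parameter of the model. Right-continuity gives $L_R>0$. So by Borel–Cantelli, almost surely $\widehat R_n=R$ for all large $n$, whenever $X$ is locally in some $\mathcal A_\beta$.

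To state the exact exponent, let $\operatorname{rk}_\varepsilon A=\#\{j:s_j(A)\ge\varepsilon\}$ and
$$D_r^\varepsilon=\int_0^1(\operatorname{rk}_\varepsilon\sigma_t-r)_+\,dt,\qquad D_r=\int_0^1(\operatorname{rank}\sigma_t-r)_+\,dt .$$

**Theorem 2.** Let $\widehat R_n^*=\widehat R(\lceil\log n\rceil+d,\ n^{-\beta}\log^6n,\ 1/\log n)$.

(a) For fixed $\varepsilon,D>0$ and $0\le r<d$, uniformly over $\mathcal A^*_\beta$ and for large $n$,
$$\mathbb P(\widehat R_n^*>R)\le e^{-\frac12n\log^2n},\qquad \mathbb P(\widehat R^*_n\le r,\ D_r^\varepsilon\ge D)\le e^{-(\beta D-o(1))\,n\log n}.$$

(b) Let $R_n$ be any estimators with $\sup_{\mathcal A^*_\beta}\mathbb P(R_n>R)\to0$. Then for every deterministic $\beta$-Hölder $\sigma$, with $a=0$ and $X_0=0$, and every $1\le r<d$,
$$\mathbb P(R_n\le r)\ge e^{-(\beta D_r+o(1))\,n\log n}.$$

(c) If $d\ge2$, there are two fixed processes with $a=0$ and $\sigma$ affine in $t$ such that every estimator errs with probability at least $e^{-(1+o(1))n\log n}$ on one of them.

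Letting $\varepsilon\downarrow0$ in (a) shows that, for every $\sigma$ and $r$ as in (b),
$$\lim_{n\to\infty}\frac{\log\mathbb P(\widehat R_n^*\le r)}{n\log n}=-\beta\int_0^1(\operatorname{rank}\sigma_t-r)_+\,dt .$$
Thus one estimator attains the best possible exponent at all these $\sigma$ simultaneously.

### The smallest detectable component

Define rates, signals and auxiliary exponents as follows.

| Class | Rate $v_n$ | Signal $\Lambda_j$ | $(H,\gamma)$ |
|---|---|---|---|
| $\mathcal A_\beta$ | $n^{-2\beta}$ | $L_j$ | not used |
| $\mathcal B$ | $n^{-3/2}$ | $\bar L_j$ | $(1/2,\ 1/2)$ |
| $\mathcal C_\beta$ | $n^{-\min(1+\beta,\,5/2)}$ | $\bar L_j$ | $(1,\ \min(\beta-1,1/2))$ |

In the last two rows $v_n=n^{-2H-\gamma}$. For those two classes, fix $1\le j\le d$ and use blocks with $m=6j$. For $\kappa\in\{1,2,3\}$, $\Delta=\kappa/n$ and $1\le i\le j$, set
$$Y^\kappa_{k,i}=\frac{X_{t_k+2i\Delta}-2X_{t_k+(2i-1)\Delta}+X_{t_k+(2i-2)\Delta}}{\sqrt{2\Delta}},\qquad \Gamma_k^\kappa=|Y^\kappa_{k,1}\wedge\dots\wedge Y^\kappa_{k,j}|^2 .$$
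So $\Gamma_k^\kappa$ is a Gram determinant. Let $w_1,w_2,w_3$ solve the Vandermonde system
$$\sum w_\kappa=1,\qquad\sum w_\kappa\kappa^H=\sum w_\kappa\kappa^{2H}=0, \tag{2}$$
and put
$$\xi_k=\frac1{j!}\sum_\kappa w_\kappa\Gamma_k^\kappa,\qquad \widetilde L_j=h\sum_k\xi_k .$$
Determinants come from [JLT], and the idea of comparing them across sampling frequencies comes from [JP]. The Richardson weights (2) cancel the bias caused by the rotation of the eigenspaces of $c$. That bias is what limits the rates in [RW].

**Theorem 3.** On $\mathcal B$ and on $\mathcal C_\beta$, for every $\theta>0$,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\ \sup\ \mathbb P\big(|\widetilde L_j-\bar L_j|>\theta\bar L_j+Kv_n\big)=0 .$$

So $\bar L_j$ can be estimated with small relative error down to the level $v_n$, far below $n^{-1/2}$.

**Theorem 4.** For each class in the table, $v_n$ is the minimax detection rate.

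(a) If $\rho_n/v_n\to\infty$, there are estimators with $\sup\mathbb P(R_n\ne R,\ \Lambda_R\ge\rho_n)\to0$.

(b) If $\rho_n/v_n\to0$ and $d\ge2$, all estimators satisfy $\liminf_n\sup\mathbb P(R_n\neq R,\ \Lambda_R\ge\rho_n)\ge1/2$. This holds even if it is known that $R\in\{r,r+1\}$ for a given $1\le r<d$, and that $\lambda_r(c_t)$ exceeds a small constant.

The first row carries the rate of [RW] over to general adapted coefficients and to the signal $L_j$ itself. The other two rows give new, faster rates.

Unlike [RW], we assume regularity under the alternative too. The faster rates require this. For example, replacing a deterministic $c$ by its averages over the sampling intervals leaves the law of driftless data unchanged, but can create a component of size $n^{-2}$.

**Conventions for the proofs.** Constants $C$ do not depend on $n$ or on the member of the class. We write $\sigma_k=\sigma_{t_k}$, and $\mathbb E_k,\mathbb P_k$ for conditioning on $\mathcal F_{t_k}$. We use Weyl's inequality $|s_j(A)-s_j(B)|\le|A-B|$ freely. A *cell* is an interval $[(i-1)/n,i/n]$.

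## 3. Proofs of Theorems 1 and 2(a)

**Lemma 5.** Let $A$ be a $d\times q$ matrix with $s_{r+\ell}(A)\ge b>0$, where $\ell\ge1$. Let $G$ be a $q\times\mu$ standard Gaussian matrix with $\mu>r$. Then
$$\mathbb P(s_{r+1}(AG)\le y)\le2^d(\sqrt d\,y/b)^{(\mu-r)\ell}.$$

*Proof.* By the singular value decomposition, $s_{r+1}(AG)\ge b\,s_{r+1}(G')$ for a standard Gaussian $(r+\ell)\times\mu$ matrix $G'$. Suppose $s_{r+1}(G')\le y/b$. Choose $r$ rows of $G'$ that span maximal volume, and let $g$ be any other row.

By interlacing, some combination of these $r+1$ rows with a unit coefficient vector has length at most $y/b$. Hence one of them lies within $\sqrt{r+1}\,y/b$ of the span of the other $r$. The distance from a row to the span of the others is the total volume divided by the volume of the others, so it is smallest for $g$.

Thus all $\ell$ remaining rows lie within $\sqrt d\,y/b$ of the span of the chosen rows. For each of the at most $2^d$ fixed choices of $r$ rows, these distances are independent $\chi_{\mu-r}$ variables. Finally, $\mathbb P(\chi_{\mu-r}\le z)\le z^{\mu-r}$. ∎

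Since $\Pi$ annihilates the frozen drift $a_{t_k}$, we have
$$Z_k=\sigma_kG_k+E_k,$$
where $G_k$ is a $q\times(m-1)$ standard Gaussian matrix independent of $\mathcal F_{t_k}$. The error $E_k$ is obtained by multiplying on the right by $\Pi$ the matrix with columns
$$\sqrt n\int_{\rm cell}(\sigma_t-\sigma_k)\,dW_t+\sqrt n\int_{\rm cell}(a_t-a_{t_k})\,dt .$$
For a continuous real local martingale starting at $0$ and $p\ge2$, the $L^p$ norm is at most $2\sqrt p$ times that of the square root of its bracket [CK]. Also $\sqrt n\int_{\rm cell}(t-t_k)^{-1/2}dt\le2$. So whenever (1) holds with exponent $p$,
$$\|E_k\|_{p|t_k}\le Cp\sqrt m\,h^\beta. \tag{3}$$

Fix $\varepsilon>0$. Call block $k$ *bad* if
$$|E_k|>u\qquad\text{or}\qquad\operatorname{Leb}\{t\in I_k:|\sigma_t-\sigma_k|>\varepsilon/2\}>\eta h.$$
By Markov's inequality,
$$\mathbb P_k(k\text{ is bad})\le(Cp\sqrt m\,h^\beta/u)^p+\eta^{-1}(2M\sqrt p\,h^\beta/\varepsilon)^p. \tag{4}$$

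**Proposition 6.** Suppose that $\mathbb P_k(k\text{ is bad})\le\pi\le1$ for all $k$, and that $x:=4\sqrt d\,u/\varepsilon\le1$. Then $\widehat R=\widehat R(m,u,\eta)$ satisfies $\mathbb P(\widehat R>R)\le2^N\pi^{\eta N}$ and, for $0\le r<d$,
$$\mathbb P(\widehat R\le r,\ D_r^\varepsilon\ge D)\le2^N\pi^{\eta N}+(1+2^d)^N\,x^{\,n(1-d/m)(D-3d\eta-dh)}. \tag{5}$$

*Proof.* By successive conditioning and a union bound over sets of blocks, the probability of more than $\eta N$ bad blocks is at most $2^N\pi^{\eta N}$. For $j>R$ we have $s_j(Z_k)\le|E_k|$. This proves the first claim.

Let $\ell_k=(\operatorname{rk}_{\varepsilon/2}\sigma_k-r)_+$ and $\iota_k=\mathbf 1\{s_{r+1}(\sigma_kG_k)\le2u\}$. Suppose that $\widehat R\le r$ and that at most $\eta N$ blocks are bad. Then all but at most $2\eta N$ blocks are not bad and satisfy $s_{r+1}(Z_k)\le u$. Each such block has $\iota_k=1$ and contributes at most $h\ell_k+d\eta h$ to $D_r^\varepsilon$. The remaining times have measure at most $2\eta+h$. Therefore
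$$D_r^\varepsilon\le h\sum_k\ell_k\iota_k+3d\eta+dh .$$
Lemma 5 gives $\mathbb P_k(\iota_k=1)\le2^dx^{(m-d)\ell_k}$, so $\mathbb E_k\,x^{-(m-d)\ell_k\iota_k}\le1+2^d$. Iterating,
$$\mathbb E\,x^{-(m-d)\sum_k\ell_k\iota_k}\le(1+2^d)^N.$$
Markov's inequality now gives (5). ∎

**Proof of Theorem 1.** Take $p=2$ in (4). If $J$ is present, include its increments in $E_k$ and split the threshold $u$ in two. This adds at most $Cn^{\alpha/2-1}u^{-\alpha}$ to a constant multiple of (4). Here $u=n^{-\eta_n}$, where $\eta_n$ is small and $\eta_n\ge1/\log n$. So for large $n$ we may take $\pi=n^{-c_0}$, with $c_0>0$ depending only on $\beta$ and $\alpha$.

On $\{R=r+1,\ L_R\ge\varepsilon\}$, the set $\{t:\lambda_R(c_t)\ge\varepsilon/2\}$ has measure at least $D:=\varepsilon/(2M^2)$. Thus $D_r^{\varepsilon'}\ge D$ with $\varepsilon'=\sqrt{\varepsilon/2}$. Apply Proposition 6 with $\varepsilon'$ and sum over $r$. Once $3d\eta_n+dh\le D/2$, the error probability is at most
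$$(d+1)\,2^Nn^{-c_0\eta_nN}+C^n\,n^{-\eta_nnD/4}.$$
Since $N\ge n/(4d)$ and $\eta_n\log n\to\infty$, the theorem follows. ∎

**Proof of Theorem 2(a).** Take $p=\log^4n$. Both expressions raised to the power $p$ in (4) tend to zero; the first is $O(\log^{-1/2}n)$. So we may take $\pi=\exp(-\log^4n)$ for large $n$. Since $\eta N\sim n/\log^2n$, we get $2^N\pi^{\eta N}\le\exp(-\frac12n\log^2n)$.

In (5) we have $\log x=-(\beta+o(1))\log n$, while $d/m$, $\eta$ and $h$ tend to zero. This gives the second bound. ∎

## 4. Proofs of Theorem 2(b) and (c)

We use two standard facts about Kullback–Leibler divergence. For any event $E$,
$$\mathrm{KL}(Q\|P)\ge Q(E)\log(1/P(E))-\log2. \tag{6}$$
If covariance matrices $\Sigma',\Sigma$ have the same range, then, computing on that range,
$$2\,\mathrm{KL}\big(N(0,\Sigma')\|N(0,\Sigma)\big)=\operatorname{tr}(\Sigma^{-1}\Sigma'-I)-\log\det(\Sigma^{-1}\Sigma'). \tag{7}$$

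**Part (b).** Let $P$ be the law of the data. The normalised increments are independent $N(0,C_i)$, with $C_i=n\int_{\text{cell }i}c_t\,dt$. We construct a volatility of rank at most $r$ that imitates these covariances. It has a slowly varying part and a part that oscillates within each cell. Fix $\varepsilon>0$; constants may now depend on $\sigma$ and $\varepsilon$.

*The slow part.* Partition $[0,1]$ into finitely many intervals on each of which $\sigma$ oscillates by at most $\varepsilon/4$. On each interval, let $V$ be the $q\times r$ matrix of the leading right singular vectors of $\sigma$ at the left endpoint. Let $\psi:[0,1]\to[0,1]$ be Lipschitz, zero at all the endpoints, and equal to $1$ outside a set of measure $\varepsilon$.

Then $F_t=\psi(t)\sigma_tV$ is $\beta$-Hölder, and $A_i:=n\int_{\text{cell }i}F_tF_t^\top dt\preceq C_i$. Define
$$r_\varepsilon(t)=\mathbf 1\{\psi(t)=1\}\min(r,\operatorname{rk}_\varepsilon\sigma_t).$$
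For $j\le r_\varepsilon(t)$ we have $s_j(F_t)\ge\varepsilon/2$. Also $A_i\succeq\bar F_i\bar F_i^\top$, where $\bar F_i$ is the cell average of $F$. So for large $n$ and $t$ in cell $i$,
$$\lambda_j(A_i)\ge\varepsilon^2/16\qquad\text{for }j\le r_\varepsilon(t). \tag{8}$$

*The oscillating part.* Obtain $B_i$ from $C_i$ by replacing each eigenvalue $\lambda$ by $\min(\lambda,n^{-2\beta})$. Rescale cell $i$ to $[0,1]$. The span of $\sin(\pi lx)$, $1\le l\le2d$, has dimension $2d$. It therefore contains $d$ functions that are orthonormal in $L^2[0,1]$ and orthogonal to the $d$ coordinates of the first column of $F$. Collect them in a vector $g_i$, and set
$$f_t=B_i^{1/2}g_i(nt-i+1)\qquad\text{on cell }i.$$
The function $f$ vanishes on the grid, is bounded by $Cn^{-\beta}$, and has Lipschitz constant at most $Cn^{1-\beta}$. Hence it is $\beta$-Hölder, uniformly in $n$.

*Comparison.* Let $\sigma^0=b(F+fe_1^\top)$, padded with zero columns. For a small constant $b\le2^{-1/2}$, the driftless process with volatility $\sigma^0$ lies in $\mathcal A_\beta^*$ for all $n$, and it has $R\le r$. Let $Q$ be the law of its observations.

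By the orthogonality above, its cell covariances are $C_i^0=b^2(A_i+B_i)$. They satisfy $C_i^0\preceq C_i$ and have the same range as $C_i$. By (7),
$$\mathrm{KL}(Q\|P)\le\frac12\sum_i\sum_{j\le\operatorname{rank}C_i}\log\frac{\lambda_j(C_i)}{\lambda_j(C_i^0)}.$$
Take any $t$ in cell $i$. The ratios satisfy three bounds.

* For $j\le r_\varepsilon(t)$, the ratio is at most $C$, by (8).
* For $j>\operatorname{rank}\sigma_t$, testing $C_i$ on the kernel of $\sigma_t^\top$ gives $\lambda_j(C_i)\le Cn^{-2\beta}$. Since $C_i^0\succeq b^2B_i$, the ratio is again at most $C$.
* For every $j$, the same inequality $C_i^0\succeq b^2B_i$ bounds the ratio by $Cn^{2\beta}$.

Averaging over $t$ in each cell and summing,
$$\mathrm{KL}(Q\|P)\le Cn+\beta\,n\log n\int_0^1\big(\operatorname{rank}\sigma_t-r_\varepsilon(t)\big)\,dt .$$
The integral tends to $D_r$ as $\varepsilon\downarrow0$. By hypothesis $Q(R_n\le r)\to1$. Apply (6) to $E=\{R_n\le r\}$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. ∎

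**Part (c).** Let the first two coordinates be $(W^1,W^2)$ under $P$ and $(W^1,\int t\,dW^1_t)$ under $Q$, and let the others vanish. Then $R=2$ under $P$ and $R=1$ under $Q$.

Under $Q$ each $2\times2$ cell covariance is bounded and has determinant $1/(12n^2)$. So (7) gives $\mathrm{KL}(Q\|P)=n\log n+O(n)$. Either $Q(R_n\ne1)\ge1/\log n$, or (6) gives $P(R_n=1)\ge e^{-(1+o(1))n\log n}$. ∎

## 5. Proof of Theorem 3

Let $U_t=\wedge^j\sigma_t$ be the array of $j\times j$ minors of $\sigma_t$. By Cauchy–Binet, $|U_t|^2=\det(j;c_t)$. Put
$$z_k=|U_{t_k}|,\qquad S=h\sum_kz_k^2\le C,\qquad\delta=n^{-H}.$$
We have $\gamma\le\min(H,1/2)$, $v_n=\delta^2n^{-\gamma}$, and hence $\delta^2n^{-1/2}\le v_n$. We compare both $\widetilde L_j$ and $\bar L_j$ with $S$.

### Step 1. Cancellation of the bias

Fix $k$ and condition on $\mathcal F_{t_k}$. All norms in this step are conditional. The functions
$$\phi_i=2^{-1/2}\big(\mathbf 1_{(2i-1,2i]}-\mathbf 1_{(2i-2,2i-1]}\big)$$
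are orthonormal and have integral zero. The process $W^\Delta_x=\Delta^{-1/2}(W_{t_k+\Delta x}-W_{t_k})$ is a Brownian motion, and
$$Y_{k,i}^\kappa=\int\phi_i(x)\,\sigma_{t_k+\Delta x}\,dW_x^\Delta+\Delta^{1/2}\int\phi_i(x)(a_{t_k+\Delta x}-a_{t_k})\,dx .$$
The definition of the class and the Burkholder–Davis–Gundy inequality give
$$Y_{k,i}^\kappa=\sigma_kG_i+\Delta^HG_i'+G_i'',\qquad\|G_i'\|_{4d}\le C,\qquad\|G_i''\|_{4d}\le C\delta n^{-\gamma}.$$
Here the $G_i=\int\phi_i\,dW^\Delta$ are independent standard Gaussian vectors, and
$$G_i'=\begin{cases}\int\phi_i(x)\,\sigma'_{t_k}(W_x^\Delta)\,dW_x^\Delta&\text{in }\mathcal B,\\[3pt] \int\phi_i(x)\,x\,\sigma'_{t_k}\,dW_x^\Delta+\int\phi_i(x)\,a'_{t_k}W_x^\Delta\,dx&\text{in }\mathcal C_\beta.\end{cases}$$
The conditional joint law of $(G_i,G_i')_{i\le j}$ does not depend on $\kappa$.

By multilinearity,
$$Y^\kappa_{k,1}\wedge\dots\wedge Y^\kappa_{k,j}=\omega_0+\Delta^H\omega_1+\omega_2.$$
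Here $\omega_0=U_{t_k}(G_1\wedge\dots\wedge G_j)$, and $\omega_1$ is the sum of the products with one factor $G_i'$ and all other factors $\sigma_kG_l$. Hölder's inequality and $\gamma\le H$ give
$$\|\omega_0\|_4\le Cz_k,\qquad\|\omega_1\|_4\le C,\qquad\|\omega_2\|_4\le C\delta n^{-\gamma}.$$
The coordinates of $G_1\wedge\dots\wedge G_j$ are orthogonal in $L^2$ and have second moment $j!$. Hence $\mathbb E_k|\omega_0|^2=j!\,z_k^2$, and
$$\mathbb E_k\Gamma_k^\kappa=j!\,z_k^2+2\Delta^H\,\mathbb E_k\langle\omega_0,\omega_1\rangle+\Delta^{2H}\,\mathbb E_k|\omega_1|^2+O\big((z_k+\delta)\delta n^{-\gamma}\big).$$
The two expectations on the right do not depend on $\kappa$, so the weights (2) cancel both terms. We obtain
$$|\mathbb E_k\xi_k-z_k^2|\le Cn^{-\gamma}(z_k^2+\delta^2),\qquad\mathbb E_k\xi_k^2\le C(z_k^4+\delta^4).$$

Let $\Xi=h\sum_k(\xi_k-\mathbb E_k\xi_k)$. This is a sum of martingale differences; write $\langle\Xi\rangle$ for the sum of their conditional variances. Then
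$$|\widetilde L_j-S|\le|\Xi|+Cn^{-\gamma}S+Cv_n,\qquad\langle\Xi\rangle\le Ch^2\sum_kz_k^4+Cv_n^2. \tag{9}$$

### Step 2. The martingale

The map $\sigma\mapsto\wedge^j\sigma$ is polynomial and $\sigma$ is bounded, so
$$\|U_t-U_s\|_{4|s}\le C(t-s)^H. \tag{10}$$
Thus $\mathcal V=h^2\sum_{k<N-1}|z_{k+1}-z_k|^4$ satisfies $\mathbb E\mathcal V\le Ch\delta^4\le Cv_n^2$.

For an integer $1\le\ell\le N$, split the indices into consecutive runs of length between $\ell$ and $2\ell$. Within a run, each $z_k$ is at most the minimum over the run plus the sum of the absolute increments in the run. Taking fourth powers and summing gives
$$h^2\sum_kz_k^4\le8S^2/\ell+128\,\ell^4\,\mathcal V. \tag{11}$$

Let $K\ge1$ and $x_i=2^iKv_n$ for $i\ge0$. On $\{\mathcal V\le Kv_n^2,\ S\le x_i\}$ we have $\mathcal V\le x_i^2/(2^iK)$. Taking $\ell=\min(N,\lceil(2^iK)^{1/5}\rceil)$ in (11), we get on this event
$$\langle\Xi\rangle\le Cx_i^2\big((2^iK)^{-1/5}+1/N\big).$$
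Stopping just before the predictable variation exceeds $z$ shows that $\mathbb P(|\Xi|>y,\ \langle\Xi\rangle\le z)\le z/y^2$.

The least $i$ with $S\le x_i$ satisfies $i\le C\log n$ and $\max(S,Kv_n)\ge x_i/2$. Summing over $i$, and using $\mathbb P(\mathcal V>Kv_n^2)\le C/K$,
$$\mathbb P\big(|\Xi|>\theta\max(S,Kv_n)\big)\le\frac CK+\frac C{\theta^2}\Big(K^{-1/5}+\frac{\log n}n\Big). \tag{12}$$

### Step 3. The Riemann sum

Let $\mathcal R=\sum_k\int_{I_k}|U_t-U_{t_k}|^2dt$. The bound $\mathbb E\mathcal R\le C\delta^2$ from (10) is too weak, because $\delta^2\gg v_n$. We show instead that $\mathcal R$ is small relative to $S$.

Apply Taylor's formula to $\wedge^j$. It shows that $U_t-U_s$ is a bounded $\mathcal F_s$-measurable linear function of $W_t-W_s$ (in $\mathcal B$) or of $t-s$ (in $\mathcal C_\beta$), plus a remainder of conditional $L^2$ norm at most $C(t-s)^{H+\gamma}$. So for a bounded adapted process $b$,
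$$\mathbb E[|U_t-U_s|^2\mid\mathcal F_s]=b_s(t-s)^{2H}+O\big((t-s)^{2H+\gamma}\big). \tag{13}$$

Fix an integer $\ell\ge1$ and let $n$ be large. Below, $\Theta$ denotes a nonnegative random variable with $\mathbb E\Theta\le C_\ell v_n$, which may change from line to line. For $k<N-\ell$ put
$$\zeta_k=\frac1h\int_{I_k}|U_t-U_{t_k}|^2dt-\frac{|U_{t_{k+\ell}}-U_{t_k}|^2}{(2H+1)\,\ell^{2H}} .$$
The leading terms from (13) cancel, so $|\mathbb E_k\zeta_k|\le C_\ell v_n$. By (10), $\mathbb E\zeta_k^2\le C\delta^4$. The variables $\zeta_k-\mathbb E_k\zeta_k$ are uncorrelated at lags $\ge\ell$. Hence
$$\mathbb E\Big|h\sum_{k<N-\ell}\zeta_k\Big|\le C_\ell(v_n+\delta^2n^{-1/2})\le C_\ell v_n .$$
The last $\ell$ blocks contribute at most $C_\ell h\delta^2\le C_\ell v_n$ to $\mathbb E\mathcal R$. Also $h\sum_{k<N-\ell}|U_{t_{k+\ell}}-U_{t_k}|^2\le4S$. Since $H\ge1/2$, it follows that
$$\mathcal R\le2S/\ell+\Theta .$$

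For $t\in[t_N,1]$, average the inequality $|U_t|^2\le2z_k^2+2|U_t-U_{t_k}|^2$ over the last $\ell$ values of $k$. This gives $\int_{t_N}^1|U_t|^2dt\le2S/\ell+\Theta$. By Cauchy–Schwarz, and then $2\sqrt{S\mathcal R}\le\ell^{-1/2}S+\ell^{1/2}\mathcal R$,
$$|\bar L_j-S|\le2\sqrt{S\mathcal R}+\mathcal R+\int_{t_N}^1|U_t|^2dt\le7\ell^{-1/2}S+\Theta. \tag{14}$$

### Conclusion

Let $\theta<1/6$, and choose $\ell$ with $7\ell^{-1/2}\le\theta$. Combine (9), (12), (14) and Markov's inequality for $\Theta$. Outside an event whose probability tends to zero uniformly, as $n\to\infty$ and then $K\to\infty$,
$$|\widetilde L_j-S|+|\bar L_j-S|\le3\theta S+3Kv_n .$$
This implies $S\le2\bar L_j+6Kv_n$, and so $|\widetilde L_j-\bar L_j|\le6\theta\bar L_j+6Kv_n$. Since $\theta$ is arbitrarily small, the theorem follows. ∎

## 6. Proof of Theorem 4

### Upper bounds

On $\mathcal B$ and $\mathcal C_\beta$, take $R_n=\max\{j:\widetilde L_j>\rho_n/2\}$. Since $\bar L_j=0$ for $j>R$, Theorem 3 with $\theta=1/4$ gives (a).

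On $\mathcal A_\beta$, use the matrices $Z_k$ with $m=d+3$. Put
$$\tau_n=\sqrt{\rho_nv_n},\qquad T_j=h\sum_ks_j(Z_k)^2,\qquad R_n=\max\{j:T_j>\tau_n\}.$$
Let $k(t)$ be the index of the block containing $t$, with $k(t)=N-1$ for $t\ge t_N$. By (1) and (3),
$$\mathcal E=h\sum_k|E_k|^2+\int_0^1|\sigma_t-\sigma_{k(t)}|^2dt$$
has mean at most $Cv_n$. So $\mathbb P(\mathcal E>\tau_n)\to0$ uniformly. On $\{\mathcal E\le\tau_n\}$ we have $R_n\le R$.

It remains to bound, for each $j\ge1$, the probability of the event $\{\mathcal E\le\tau_n,\ T_j\le\tau_n,\ L_j\ge\rho_n\}$. Put $x_k=s_j(\sigma_k)^2$ and $y_k=s_j(\sigma_kG_k)^2$. On this event, Weyl's inequality gives
$$h\sum_ky_k\le4\tau_n,\qquad\rho_n\le4h\sum_kx_k+2\tau_n.$$
In particular $h\sum_kx_k\ge\rho_n/8$ for large $n$.

Define $\mathcal F_{t_k}$-measurable variables $x_k'\in[0,x_k]$ by $h\sum_{i\le k}x_i'=\min(\rho_n/8,\ h\sum_{i\le k}x_i)$. On the event, Cauchy–Schwarz gives
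$$(\rho_n/8)^2\le4\tau_n\cdot h\sum_{k:\,x_k>0}x_k'\,\frac{x_k}{y_k}.$$
When $x_k>0$, Lemma 5 with $r=j-1$, $\ell=1$ and $\mu=d+2$ gives $\mathbb P_k(y_k\le z^2x_k)\le Cz^3$. Hence $\mathbb E_k[x_k/y_k]\le C$, and $h\sum x_k'x_k/y_k$ has mean at most $C\rho_n$. By Markov's inequality, the event has probability at most $C\tau_n/\rho_n\to0$.

### Lower bounds

We construct pairs of processes with $R=r$ and $R=r+1$, both with $\Lambda_R\ge\rho_n$, whose observation laws have total variation distance tending to zero. This proves (b).

In each pair, $X^i=W^i$ for $i<r$ and $X^i=0$ for $i>r+1$. All the examples have $\lambda_r(c_t)\ge1$ and lie in the relevant class with a radius independent of $n$. Multiplying them by a fixed small constant gives radius $M$ and changes the signals only by constant factors.

**Classes $\mathcal A_\beta$, and $\mathcal C_\beta$ with $\beta\le3/2$.** Let $X^r=W^r$ and
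$$dX_t^{r+1}=\vartheta(t)\,dW^r_t+\sqrt\lambda\,dW_t^{r+1}.$$
The law of the data depends only on the cell averages of $\vartheta$ and of $\vartheta^2+\lambda$. With $\chi=\mathbf 1\{\beta>1\}$, compare
$$\vartheta_0(t)=\chi t-n^{-\beta}\sin(2\pi nt),\quad\lambda=0,$$
with
$$\vartheta_1(t)=\chi t,\quad\lambda=\tfrac12n^{-2\beta}+\tfrac\chi\pi\,n^{-1-\beta}.$$
Since $n\int_{\rm cell}t\sin(2\pi nt)\,dt=-1/(2\pi n)$, the two laws are identical. Both volatilities are bounded in the Hölder norm of order $\beta$, uniformly in $n$. For the second process, $L_{r+1}\asymp\bar L_{r+1}=\lambda\asymp v_n$.

For $\beta\le1$ this is the oscillating example of [RW]. For $\beta>1$, the interaction with the trend $\chi t$ produces the larger term $n^{-1-\beta}$.

**Class $\mathcal B$, and $\mathcal C_\beta$ with $\beta\ge3/2$.** Let
$$d\begin{pmatrix}X_t^r\\X_t^{r+1}\end{pmatrix}=\begin{pmatrix}\cos\varphi_t\\\sin\varphi_t\end{pmatrix}dW_t^r+\sqrt\lambda\;d\begin{pmatrix}W_t^{r+1}\\W_t^{r+2}\end{pmatrix},$$
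with $\varphi_t=W^{r+3}_t$ for $\mathcal B$ and $\varphi_t=t$ for $\mathcal C_\beta$. Membership in the class follows from Taylor's formula, and $L_{r+1}\asymp\bar L_{r+1}\asymp\lambda$. We compare $\lambda=0$ with $\lambda=C\rho_n=o(n^{-2H-1/2})$.

Given $\varphi$, the normalised increments of these two coordinates are independent $N(0,C_i+\lambda I)$, where $\operatorname{tr}C_i=1$. Therefore
$$\lambda_2(C_i)\ge\det C_i=\frac{n^2}2\iint_{(\text{cell }i)^2}\sin^2(\varphi_t-\varphi_s)\,ds\,dt .$$
Let $\Omega_n$ be the event that $\varphi$ oscillates by at most $1$ on every cell. Then $\mathbb P(\Omega_n)\to1$. Since $\sin^2x\ge x^2/2$ for $|x|\le1$, on $\Omega_n$ we have $\lambda_2(C_i)\ge V_i/2$, where $V_i$ is the variance of $t\mapsto\varphi_t$ under the uniform law on cell $i$.

By (7) and $x-\log(1+x)\le x^2/2$, the conditional divergence of the second law from the first is at most $2\lambda^2\sum_iV_i^{-2}$ on $\Omega_n$.

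For $\varphi_t=t$ we have $V_i=1/(12n^2)$. For Brownian $\varphi$, the cosine expansion shows that $nV_i$ has the law of $\sum_{l\ge1}g_l^2/(\pi l)^2$, with independent standard normal $g_l$. This dominates $\chi_5^2/(25\pi^2)$, whose inverse is square integrable. In both cases $\mathbb EV_i^{-2}\le Cn^{4H}$.

The process $\varphi$ has the same law in both models. By Pinsker's inequality, the total variation distance between the two observation laws is at most
$$\mathbb P(\Omega_n^c)+C\lambda\,n^{2H+1/2}\longrightarrow0 .\qquad∎$$
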